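\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\A{\mathbb{A}}
\def\F{\mathcal{F}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\f{\mathfrak{f}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Algebraic symplectic realizations]{Algebraic symplectic realizations\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

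\begin{abstract}
We prove the Karasev--Weinstein existence theorem for algebraic varieties in positive characteristic: every smooth Poisson variety is the image of an exact affine symplectic variety under a smooth Poisson morphism with geometrically irreducible fibers. Locally, over an algebraically closed field, any Poisson bracket in $n$ variables is realized by algebraic functions of at most $n^2$ pairs of canonical variables. This last statement is false in characteristic zero for any number of pairs. We also characterize the brackets for which Lie's theorem holds in its classical form, with a polar function group and in the minimal dimension, and we show that for every prime the classical dimension $2n$ is insufficient in general.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A symplectic realization presents a Poisson manifold $(M,\pi)$ as a quotient of a symplectic one: it is a surjective submersion $\mu:(S,\omega)\to(M,\pi)$ which preserves brackets. In coordinates, one is looking for independent functions $\phi^1,\dots,\phi^n$ of canonical variables $(q,\eta)$ such that
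\begin{equation}\label{eq:Lie}
\{\phi^i,\phi^j\}=\pi^{ij}(\phi^1,\dots,\phi^n).
\end{equation}
The solvability of this system is the nonlinear counterpart of Lie's third theorem, and the theory of symplectic groupoids begins with it.

Lie \cite{Lie} solved \eqref{eq:Lie} for brackets of constant rank. Weinstein \cite{We} solved it near an arbitrary point $x$, using $2n-\rk\pi(x)$ variables, which is the least possible number. Global realizations were constructed by Karasev \cite{Kar} and by Coste, Dazord and Weinstein \cite{CDW}. A direct construction was found by Crainic and M\u{a}rcu\c{t} \cite{CM}, and the holomorphic case is due to Broka and Xu \cite{BX}. Cabrera and Dherin \cite{CD} gave a closed formula for a formal solution, as a sum over rooted trees. For the dual of a Lie algebra, it reduces to
\begin{equation}\label{eq:Bernoulli}
\phi(q,\eta)=\sum_{j\geq0}\frac{B_j}{j!}(-\ad^*_\eta)^j(q),
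\end{equation}
where the $B_j$ are the Bernoulli numbers.

All of these constructions integrate vector fields, and \eqref{eq:Bernoulli} displays two consequences of this. The answer is transcendental, even when $\pi$ is linear. Moreover, every prime $p$ occurs in its denominators, already at order $p-1$. Thus the classical constructions produce no algebraic realizations, and in characteristic $p$ they do not even produce formal ones. Poisson geometry in characteristic $p$ has been developed mainly for \emph{restricted} brackets, which were introduced by Bezrukavnikov and Kaledin \cite{BK} for the purpose of quantization (see also \cite{BYZ}). For these, the $p$-th power of a Hamiltonian vector field is Hamiltonian, a property which fails for brackets as simple as $\{x,y\}=xy$. We know of no earlier existence theorem for realizations of general Poisson structures in positive characteristic.

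We show that in positive characteristic the realization problem always has an algebraic solution. There is no condition on the bracket or on the prime. More precisely, we prove the following.

\begin{itemize}
\item Every smooth Poisson variety over a field of characteristic $p$ has a global algebraic symplectic realization, with exact symplectic form, affine total space and geometrically irreducible fibers (Theorem \ref{thm:global}).
\item Over an algebraically closed field, the system \eqref{eq:Lie} can be solved near any point by algebraic functions of at most $n^2$ pairs of canonical variables (Theorem \ref{thm:local}). The bound depends neither on $p$ nor on $\pi$.
\item A solution which has a polar function group, as in Lie's theory, exists if and only if the $p$-th powers of the Hamiltonian vector fields of the coordinates are Hamiltonian. In that case Weinstein's dimension $2n-\rk\pi(x)$ is attained (Theorem \ref{thm:polar}).
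\item For every $p$ there are $\epsilon>0$ and linear Poisson structures in arbitrarily large dimensions $n$ all of whose realizations have dimension at least $(2+\epsilon)n$ (Theorem \ref{thm:lower}).
\end{itemize}

The second statement fails in characteristic zero, whatever the number of variables (Proposition \ref{prop:char0}). We do not decide whether the first one, which allows non-canonical symplectic forms, holds in characteristic zero.

The construction uses no flows. We first make the Lie algebra of functions on $M$ act on an auxiliary variety, by adapting Jacobson's proof of the Ado--Iwasawa theorem \cite{Ja}. The action satisfies polynomial relations whose coefficients have zero differential, so the same relations hold for the Lie derivatives of forms. Cartier descent then supplies invariant $1$-forms $\alpha,\xi_a$. After adding variables $u,t,r$, the symplectic form is the differential of
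\[
\theta=\alpha+\sum_a u_a\xi_a+\sum_{a<b}\big(t_{ab}\,u_a\,du_b+r_{ab}\,dt_{ab}\big).
\]

Section \ref{sec:general} explains how invariant forms give rise to realizations and how to pass to canonical variables. The two existence theorems are proved in Section \ref{sec:construction}. In Section \ref{sec:comparison} we determine which features of the classical theory persist. The appendix contains a lemma on derivations.

\section{General results}\label{sec:general}

This section reduces the construction of a realization to that of an action with sufficiently many invariant forms. The ground field $k$ is arbitrary until \S\ref{sub:Darboux}.

A \emph{variety} is a smooth separated $k$-scheme of finite type and of pure dimension. Poisson brackets are $k$-bilinear and alternating, and we write $X_f=\{f,\cdot\}$. A symplectic form $\omega$ determines a bracket by $i_{X_f}\omega=-df$. An \emph{algebraic symplectic realization} of $M$ is a smooth surjective Poisson morphism $\mu:(S,\omega)\to M$ from a symplectic variety. It is \emph{exact} if $\omega$ is the differential of a regular $1$-form. We omit pullbacks from the notation.

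\subsection{Actions and invariant forms}

By a \emph{chart} we mean an affine Poisson variety $M=\Spec R$ of dimension $n\geq1$, with functions $x_1,\dots,x_n$ whose differentials form a basis of $\Omega^1_R$. The dual derivations are denoted by $\partial_i$.

\begin{defn}\label{def:action}
Let $M$ be a chart and $P=\Spec B\to M$ a smooth morphism. An \emph{action} on $P$ is a map $R\to\Der_k(B)$, $f\mapsto V_f$, such that
\begin{gather}
V_f(g)=\{f,g\},\qquad [V_f,V_g]=V_{\{f,g\}},\label{eq:action1}\\
V_f=fV_1+\sum_i\partial_if\,(V_{x_i}-x_iV_1)\label{eq:action2}
\end{gather}
for all $f,g\in R$. It is \emph{free} if $V_1,V_{x_1},\dots,V_{x_n}$ are independent at every point. A $1$-form is \emph{invariant} if it is annihilated by all the Lie derivatives $L_{V_f}$, and \emph{basic} if in addition it vanishes on all the $V_f$.
\end{defn}

Here $V_1$ is the vector field attached to the constant function $1$. It is tangent to the fibers of $P\to M$ and commutes with every $V_f$.

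\begin{rem}
This is an action of the Lie algebroid of $1$-jets on $M$, which in differential geometry is the algebroid of the contact groupoid \cite{KS}. The basic example is the prequantization of a symplectic realization. There $V_1$ is the Reeb field, and the contact form $\alpha$ is invariant and satisfies $\alpha(V_f)=f$. We shall go in the opposite direction, from the action to the form.
\end{rem}

We look for invariant forms in the $B$-module
\[
E=\{\gamma\in\Omega^1_B:\ \gamma(V_f)=f\,\gamma(V_1)\ \text{ for all } f\in R\}.
\]
The reason is that on $E$ the Lie derivative behaves like a connection.

\begin{lem}\label{lem:E}
The operators $L_{V_f}$ preserve $E$, and on $E$ one has
\[
L_{V_f}=fL_{V_1}+\sum_i\partial_if\,(L_{V_{x_i}}-x_iL_{V_1}).
\]
\end{lem}

\begin{proof}
Let $\gamma\in E$ and $\lambda=\gamma(V_1)$. Then $(L_{V_f}\gamma)(V_g)=V_f(g\lambda)-\{f,g\}\lambda=g\,V_f(\lambda)$ for all $g$, so $L_{V_f}\gamma\in E$. Next, apply the identity $L_{bV}\gamma=bL_V\gamma+\gamma(V)\,db$ to \eqref{eq:action2}. The two sides of the claimed formula, evaluated on $\gamma$, differ by
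\[
\lambda\,d\Big(f-\sum_ix_i\partial_if\Big)+\lambda\sum_ix_i\,d(\partial_if)=0.\qedhere
\]
\end{proof}

\subsection{Symplectic realizations from invariant forms}

Consider a free action on $P=\Spec B$ together with the following data:
\begin{itemize}
\item a function $w$ such that $V_1(w)$ is invertible;
\item an invariant form $\alpha$ such that $\alpha(V_f)=f$ for all $f\in R$;
\item basic forms $\xi_1,\dots,\xi_l$, and functions $\psi_1,\dots,\psi_s$ annihilated by all the $V_f$.
\end{itemize}
Let $Q=\{w=0\}\times\A^l$, with coordinates $u_a$ on the second factor. Denote by $G_1,\dots,G_{l+s}$ the functions $u_1,\dots,u_l,\psi_1,\dots,\psi_s$. For constants $t=(t_{ij})_{i<j}$, we set
\begin{equation}\label{eq:theta}
\theta_t=\alpha+\sum_au_a\xi_a+\sum_{i<j}t_{ij}\,G_i\,dG_j,\qquad Y_f=V_f-\frac{V_f(w)}{V_1(w)}V_1.
\end{equation}
The vector fields $Y_f$ are tangent to $Q$.

\begin{prop}\label{prop:forms}
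The morphism $Q\to M$ is smooth, and the following hold.
\begin{enumerate}
\item One has $i_{Y_f}d\theta_t=-df$ and $Y_f(g)=\{f,g\}$ for $f,g\in R$. Hence $Q\to M$ is Poisson on the open set where $d\theta_t$ is non-degenerate.
\item Let $z$ be a point of $\{w=0\}$ with values in an algebraically closed field $K$. Suppose that the common kernel of the $\xi_a$ and the $d\psi_b$ in $T_zP$ is spanned by the $V_f$, and that $\dim Q$ is even. Then $d\theta_t$ is non-degenerate at $(z,0)$ for some $t$ with entries in $K$.
\end{enumerate}
\end{prop}

\begin{proof}
Smoothness holds because $V_1$ is vertical and transverse to $\{w=0\}$. By Cartan's formula, $i_{V_f}d\alpha=-df$ and $i_{V_f}d\xi_a=0$. In particular $i_{V_1}d\alpha=0$. Since the $\xi_a$ and the $dG_i$ vanish on all the $V_f$, this proves (1).

For (2), let $T=T_{(z,0)}Q$. On $T$ we have $d\theta_0=d\alpha+\sum du_a\wedge\xi_a$. Let $N$ be the kernel of this form and $F$ the common kernel of the $dG_i$. We claim that $N\cap F=0$. A vector $v\in N\cap F$ is tangent to $P$ and satisfies $d\psi_b(v)=0$ and $\xi_a(v)=d\theta_0(\partial_{u_a},v)=0$. Therefore $v=c_0V_1+\sum c_iV_{x_i}$, and
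\[
0=i_vd\theta_0=-\sum_{i\geq1} c_i\,dx_i\quad\text{on } T.
\]
As $Q\to M$ is smooth, $c_i=0$ for $i\geq1$. Then $c_0=0$, because $dw(v)=0$. This proves the claim.

The dimension $c$ of $N$ is even, and $N$ embeds in $T/F$. We can thus choose an alternating form $\beta$ on $T/F$ which is non-degenerate on $N$. It is a linear combination of the $dG_i\wedge dG_j$. The coefficient of $\tau^c$ in $\det(d\theta_0+\tau\beta)$ is the product of the determinants of $\beta$ on $N$ and of $d\theta_0$ on $T/N$, so it is not zero. Hence $d\theta_0+\tau\beta$ is non-degenerate for some $\tau\in K$.
\end{proof}

\begin{rem}
The term $\sum u_a\xi_a$ is modeled on Gotay's thickening of a presymplectic manifold \cite{Go}. The last term of $\theta_t$ removes the remaining kernel, without any assumption of constant rank.
\end{rem}

\subsection{Passing to canonical variables}\label{sub:Darboux}

In characteristic $p$, closed forms need not be locally exact, so Darboux's theorem fails. Exactness is the only obstruction. The next statement is a variant of the Darboux theorem of Bezrukavnikov and Kaledin \cite[\S3]{BK}. We include a proof of the form that we need, which also covers $p=2$.

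\begin{lem}\label{lem:Darboux}
Let $k$ be algebraically closed of characteristic $p>0$, and let $\omega$ be an exact symplectic form on a variety $S$ of dimension $2d$. Every closed point $z$ has an \'etale neighborhood with coordinates $(q,\eta)$ in which $\omega=\sum_{i=1}^d d\eta_i\wedge dq_i$.
\end{lem}

\begin{proof}
Consider first the algebra $A=k[s_1,\dots,s_{2d}]/(s_1^p,\dots,s_{2d}^p)$, with maximal ideal $\m$. Its automorphisms are given by $2d$-tuples in $\m$ with invertible linear part. They form a smooth group with Lie algebra $\m\Der(A)$, which acts on the vector space of exact $2$-forms. Every exact form is $d\gamma$ for some $\gamma\in\m\Omega^1_A$. So, if $\omega_0$ is exact and non-degenerate, the map $v\mapsto L_v\omega_0=d\,i_v\omega_0$ sends $\m\Der(A)$ onto the exact forms, and the orbit of $\omega_0$ is open. Two non-empty open subsets of a vector space meet. Hence $\omega_0$ lies in the orbit of $\sum ds_{d+i}\wedge ds_i$.

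Now assume that $S=\Spec B$ has coordinates $s_i$ vanishing at $z$, and let $C=B^p$. The $C$-modules $\Omega^j_B$ are free on the forms $s^ads_I$ with $0\leq a_i<p$, and in these bases $d$ is a matrix with entries in $\mathbb F_p$. Thus $d\Omega^1_B$ is a direct summand of $\Omega^2_B$, compatibly with base change. Let $\mathbf B$ and $\mathbf Z$ be the vector bundles on $\Spec C$ whose sections are $B$ and $d\Omega_B^1$, and consider the morphism
\[
\Phi:\mathbf B^{2d}\to\mathbf Z,\qquad(q,\eta)\mapsto\sum_i d\eta_i\wedge dq_i.
\]
Its fiberwise differential sends $(\dot q,\dot\eta)$ to $d\sum(\dot\eta_i\,dq_i-\dot q_i\,d\eta_i)$. This is surjective wherever the $dq_i,d\eta_i$ form a basis, so $\Phi$ is smooth at such points. The fiber of $\mathbf B$ at the image of $z$ is $A$. By the first paragraph, one of these points lies over the value of the section $\omega$ there. Near it, $\Phi^{-1}(\omega)$ is smooth over $\Spec C$, so it has a section over an \'etale neighborhood $\Spec C'$. This section is the required system of coordinates on $B'=B\otimes_CC'$, since $\Omega^1_{B'/C'}=\Omega^1_{B'/k}$.
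\end{proof}

\section{Construction of the realizations in characteristic $p$}\label{sec:construction}

From now on $k$ has characteristic $p>0$. We produce the data of Proposition \ref{prop:forms} over an arbitrary chart, and we deduce the global and the local existence theorems.

\subsection{Adapted actions}

Let $M=\Spec R$ be a chart, let $X_i=X_{x_i}$, and let $C\subset R$ be the $k$-subalgebra generated by the $p$-th powers. The elements of $C$ have zero differential. We fix relations
\begin{equation}\label{eq:relations}
X_i^{p^{m_i}}+\sum_{j=0}^{m_i-1}c_{ij}X_i^{p^j}=X_{g_i},\qquad m_i\geq1,\quad c_{ij}\in C,\quad g_i\in R,
\end{equation}
for $i=1,\dots,n$, and we set $m=m_1+\dots+m_n$. By Lemma \ref{lem:ppoly} in the appendix, such relations always exist with $m_i=n$ and $g_i=0$.

Given an action, we write $H_0=V_1$, and we denote by $H_1,\dots,H_m$ the vector fields $V_{x_i}^{p^j}$ with $0\leq j<m_i$.

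\begin{defn}
An action on $P=\Spec B$ is \emph{adapted} if
\begin{equation}\label{eq:adapted}
V_1^p=0,\qquad V_{x_i}^{p^{m_i}}+\sum_{j=0}^{m_i-1}c_{ij}V_{x_i}^{p^j}=V_{g_i},
\end{equation}
and if there are $y_0,\dots,y_m\in B$ such that $\det\big(H_a(y_b)\big)$ and $V_1(y_0)$ are invertible.
\end{defn}

An adapted action is free. To construct one, we use central $p$-polynomials in an enveloping algebra, as Jacobson \cite{Ja} did for Lie algebras.

\begin{prop}\label{prop:adapted}
There is an adapted action on $P=M\times P_0$, where $P_0$ is a principal open subset of an affine space and $y_0$ is a coordinate on this affine space whose zero set meets $P_0$.
\end{prop}

\begin{proof}
Write $\pi(df,dg)=\{f,g\}$ and $\pi^\sharp df=X_f$. Over any ground ring, $\Omega^1_R$ is a Lie--Rinehart algebra with anchor $\pi^\sharp$ and $[df,dg]=d\{f,g\}$, and $\pi$ is a $2$-cocycle on it \cite{Hu}. The corresponding extension $J=\Omega^1_R\oplus R$ has the bracket
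\[
[(\gamma,a),(\delta,b)]=\big([\gamma,\delta],\ \pi^\sharp\gamma(b)-\pi^\sharp\delta(a)-\pi(\gamma,\delta)\big).
\]
The map $\jmath(f)=(df,f)$ is $C$-linear and satisfies $[\jmath(f),\jmath(g)]=\jmath(\{f,g\})$. The elements $e_0=\jmath(1)$ and $e_i=\jmath(x_i)$ form a basis of $J$, and
\[
\jmath(f)=fe_0+\sum_i\partial_if\,(e_i-x_ie_0).
\]

Let $U$ be the enveloping algebra of $J$. By Rinehart's theorem \cite[Theorem 3.1]{Ri}, which applies to any Lie--Rinehart algebra that is projective over $R$, its associated graded algebra is $\Sym_RJ=R[e_0,\dots,e_n]$. Put
\[
z_0=e_0^p,\qquad z_i=e_i^{p^{m_i}}+\sum_jc_{ij}e_i^{p^j}-\jmath(g_i).
\]
The subalgebra $C$ and the element $e_0$ are central in $U$. Since $\ad(e^p)=(\ad e)^p$, we have
\[
[e_i^{p^j},f]=X_i^{p^j}f,\qquad[e_i^{p^j},\jmath(f)]=\jmath(X_i^{p^j}f).
\]
It follows from \eqref{eq:relations} that all the $z_i$ are central. Their leading terms are $e_0^p$ and $e_i^{p^{m_i}}$. Hence the products $e^az^b$, with $a_0<p$, $a_i<p^{m_i}$ and $b$ arbitrary, form an $R$-basis of $U$. The left $U$-module $W=U/\sum_i Uz_i$ is therefore free over $R$, on the finitely many monomials $e^a$.

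Let $B_0=\Sym_R(W^{\oplus(m+1)})$, a polynomial ring over $R$. Define $V_f$ to be the derivation of $B_0$ which acts by $X_f$ on $R$ and by $\jmath(f)$ on each copy of $W$. The relations \eqref{eq:action1}, \eqref{eq:action2} and \eqref{eq:adapted} hold because they hold on $R$ and on $W$. Let $y_b$ be the class of $1$ in the $b$-th copy of $W$. Then $H_a(y_b)$ is the basis element $e_0$ or $e_i^{p^j}$ in that copy. So the $y_b$ and the $H_a(y_b)$ are pairwise distinct polynomial generators of $B_0$. We obtain $B$ by inverting $\det(H_a(y_b))$ and $H_0(y_0)$.
\end{proof}

\subsection{Invariant forms from descent}

Fix an adapted action on $P=\Spec B$. Let $\F\subset\Der_k(B)$ be the free submodule with basis $H_0,\dots,H_m$, and let $B^\F$ be the algebra of functions which it annihilates. By \eqref{eq:action2}, $\F$ contains all the $V_f$.

\begin{prop}\label{prop:descent}
For an adapted action, the following hold.
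\begin{enumerate}
\item There is an invariant form $\alpha$ with $\alpha(V_f)=f$ for all $f\in R$.
\item The basic forms generate the annihilator of $\{V_f\}_{f\in R}$ in $\Omega^1_B$.
\item The differentials of the elements of $B^\F$ generate the annihilator of $\F$.
\end{enumerate}
\end{prop}

\begin{proof}
For any vector field $H$ one has $L_H^p=L_{H^p}$ on $1$-forms, as both sides send $b\,db'$ to $H^p(b)\,db'+b\,dH^p(b')$. By Lemma \ref{lem:E}, the operators $L_{H_a}$ therefore preserve $E$. We define a connection on $E$ along $\F$ by
\[
\nabla_{\sum b_aH_a}=\sum_ab_aL_{H_a}.
\]
The formula in Lemma \ref{lem:E} says that $\nabla_{V_f}=L_{V_f}$ for all $f\in R$.

We first check that $\F$ is involutive and $\nabla$ is flat. Each $\ad H_a$ is a power of $\ad V_1$ or of some $\ad V_{x_i}$, so it preserves the set $\{V_f\}_{f\in R}$. If $H_a=V_{x_i}^{p^j}$, then
\[
[H_a,H_b]=(\ad V_{x_i})^{p^j-1}[V_{x_i},H_b]=V_g
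\]
for some $g\in R$, while $[H_0,H_b]=0$. Consequently $[\nabla_{H_a},\nabla_{H_b}]=L_{[H_a,H_b]}=\nabla_{[H_a,H_b]}$.

Next we claim that
\begin{equation}\label{eq:pcurv}
D^p\in\F\quad\text{and}\quad\nabla_D^p=\nabla_{D^p}\qquad\text{for all } D\in\F.
\end{equation}
By \eqref{eq:adapted}, $H_a^p=\sum_bc_bH_b+V_g$ with $c_b\in C$ and $g\in R$. Since $dc_b=0$, we get
\[
\nabla_{H_a}^p=L_{H_a^p}=\sum_bc_bL_{H_b}+L_{V_g}=\nabla_{H_a^p}.
\]
The set of $D$ satisfying \eqref{eq:pcurv} is closed under addition, because $\nabla$ is flat and $(D+D')^p-D^p-D'^p$ is a universal Lie polynomial. It is closed under multiplication by $b\in B$, because of Hochschild's identities
\[
(bD)^p=b^pD^p+(bD)^{p-1}(b)\,D,\qquad(b\nabla_D)^p=b^p\nabla_D^p+(bD)^{p-1}(b)\,\nabla_D.
\]
This proves \eqref{eq:pcurv}.

We now follow the usual proof of Cartier descent \cite[\S5]{Katz}. Let $D_0,\dots,D_m$ be the basis of $\F$ with $D_a(y_b)=\delta_{ab}$. The elements $[D_a,D_b]$ and $D_a^p$ of $\F$ annihilate all the $y$'s, so they vanish. Thus the operators $\nabla_a=\nabla_{D_a}$ commute and satisfy $\nabla_a^p=0$. With multi-indices $0\leq s_a<p$, set
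\[
\Pi=\sum_s\frac{(-y)^s}{s!}\nabla^s.
\]
Then $\nabla_a\Pi=0$, and $\gamma=\sum_s\frac{y^s}{s!}\Pi(\nabla^s\gamma)$ for every $\gamma\in E$. Hence $E$ is generated by flat sections. These are invariant forms, and since $B$ is noetherian, finitely many of them, say $\alpha_a$, suffice.

The functions $\lambda_a=\alpha_a(V_1)$ are annihilated by all the $V_f$. As the action is free, evaluation on $V_1$ maps $E$ onto $B$, so $\sum b_a\lambda_a=1$ for some $b_a\in B$. The form
\[
\alpha=\sum_ab_a^p\lambda_a^{p-1}\alpha_a
\]
is invariant, lies in $E$ and has $\alpha(V_1)=1$. This proves (1). The forms $\alpha_a-\lambda_a\alpha$ are basic and generate $\{\gamma\in E:\gamma(V_1)=0\}$, which proves (2).

Finally, the same projector, applied to $B$ in place of $E$, shows that $B$ is generated as an algebra by $B^\F$ and the $y_b$. So $\Omega^1_B$ is generated by $dB^\F$ and the $dy_b$. The latter span a complement to the annihilator of $\F$, and (3) follows.
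\end{proof}

\subsection{Global realizations}

\begin{thm}\label{thm:global}
Every Poisson variety $M$ over a field of characteristic $p>0$ has an exact algebraic symplectic realization $\mu:(S,d\theta)\to M$, with $S$ affine and with geometrically irreducible fibers.
\end{thm}

\begin{proof}
Smooth surjective Poisson morphisms with geometrically irreducible fibers are closed under composition. We may therefore replace $M$ by the source of any such morphism. The case $\dim M=0$ is trivial, and we use two replacements to reduce the other cases to that of a chart.

By the Jouanolou--Thomason lemma \cite[Proposition 4.4]{Wb}, a smooth separated $k$-scheme of finite type carries a torsor under a vector bundle whose total space is affine. Choose such a torsor $T\to M^{(p)}$ over the Frobenius twist of $M$, and form $M\times_{M^{(p)}}T$ using the relative Frobenius morphism. This scheme is finite over $T$, hence affine, and it is a bundle of affine spaces over $M$. The bracket of $M$ is $\mathcal O_{M^{(p)}}$-bilinear, so it extends $\mathcal O_T$-bilinearly. We may thus assume that $M$ is affine.

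Let $f_1,\dots,f_N$ generate the algebra of functions on $M$, and let $n=\dim M$. Give $M\times\A^{nN}$ the product bracket for which the coordinates $v_{ia}$ of the second factor are Casimir functions. The locus where the $n$ forms $\sum_av_{ia}\,df_a$ are a basis of $\Omega^1_M$ is the complement of the zero set of a section of a line bundle, so it is affine. It meets every fiber over $M$. It is a chart, with the $\sum_av_{ia}f_a$ and the $v_{ia}$ as coordinates.

Suppose then that $M$ is a chart, and take the action of Proposition \ref{prop:adapted}, with $w=y_0$. Proposition \ref{prop:descent} provides $\alpha$ and basic forms $\xi_1,\dots,\xi_l$ which generate the annihilator of the $V_f$. After adding the zero form to this list if necessary, $Q=\{w=0\}\times\A^l$ has even dimension. We use no functions $\psi_b$. Let $\widetilde Q$ be the product of $Q$ and an affine space with coordinates $t_{ab},r_{ab}$ for $a<b$, and put
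\[
\theta=\alpha+\sum_a u_a\xi_a+\sum_{a<b}\big(t_{ab}\,u_a\,du_b+r_{ab}\,dt_{ab}\big).
\]
The fields $Y_f$ annihilate $u$, $t$ and $r$, so we still have $i_{Y_f}d\theta=-df$. Let $S\subset\widetilde Q$ be the locus where $d\theta$ is non-degenerate. It is affine, and $S\to M$ is smooth and Poisson.

At a point where $u=0$, the form $d\theta$ is the direct sum of $d\theta_t$ and $\sum dr_{ab}\wedge dt_{ab}$. By Proposition \ref{prop:forms}(2), $S$ therefore meets every geometric fiber of $\widetilde Q\to M$. These fibers are open subsets of an affine space. Hence the geometric fibers of $S\to M$ are non-empty and irreducible.
\end{proof}

\subsection{Realizations in canonical variables}

The dimension of the realization just constructed grows with $p$. Near a point, it can be reduced by restricting to a level set of functions in $B^\F$.

We now take $k$ algebraically closed. Let $x$ be a closed point of a chart whose coordinates vanish at $x$, and regard $\pi^{ij}=\{x_i,x_j\}$ as a power series in these coordinates. Give $k[[q,\eta]]=k[[q_1,\dots,q_d,\eta_1,\dots,\eta_d]]$ the bracket defined by $\sum d\eta_i\wedge dq_i$. A \emph{realization at $x$ in $2d$ canonical variables} is a solution of \eqref{eq:Lie} by series $\phi^i\in k[[q,\eta]]$ which vanish at the origin and have independent differentials there. It is \emph{algebraic} if the $\phi^i$ are expansions of regular functions on an \'etale neighborhood of $0\in\A^{2d}$.

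\begin{thm}\label{thm:local}
Let $k$ be algebraically closed of characteristic $p>0$. Given relations \eqref{eq:relations}, there is an algebraic realization at $x$ in $2m-\rk\pi(x)$ canonical variables. In particular, every Poisson structure in dimension $n$ has an algebraic realization at every closed point in at most $2n^2$ canonical variables.
\end{thm}

\begin{proof}
Let $c=n-\rk\pi(x)$. Take the action of Proposition \ref{prop:adapted} and a closed point $z\in P$ over $x$ with $y_0(z)=0$. The image of $\F_z$ in $T_xM$ contains the image of $\pi^\sharp$, and $\dim P\geq m+1+n$. So there is a subspace $T\subset T_zP$ of dimension $m+1+c$ which contains $\F_z$ and maps onto $T_xM$.

By Proposition \ref{prop:descent}(3), the annihilator of $T$ has a basis consisting of the differentials of elements of $B^\F$ which vanish at $z$. Their common zero set has tangent space $T$, and it is smooth over $M$ near $z$. All the $H_a$ are tangent to it. After shrinking, we have an adapted action on a variety $P'\ni z$ of dimension $m+1+c$.

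Apply Proposition \ref{prop:descent} to $P'$. It gives a form $\alpha$, and functions $\psi_1,\dots,\psi_c$ annihilated by $\F$ whose differentials have common kernel $\F_z$ at $z$. It also gives basic forms $\xi_1,\dots,\xi_{m-n}$ whose common kernel in $\F_z$ is the $(n+1)$-dimensional span of the $V_f$. With $w=y_0$, the variety $Q$ of Proposition \ref{prop:forms} has the even dimension
\[
(m+c)+(m-n)=2m-\rk\pi(x).
\]
For a suitable $t$, the form $d\theta_t$ is symplectic near $(z,0)$, and $Q\to M$ is smooth and Poisson there. Lemma \ref{lem:Darboux} provides canonical variables on an \'etale neighborhood, and we take for $\phi^i$ the pullback of $x_i$. The last assertion follows because one can always take $m=n^2$.
\end{proof}

A finitely generated Poisson field over $k$ is the function field of a chart. We thus obtain an embedding theorem of Gelfand--Kirillov type.

\begin{cor}
Over an algebraically closed field $k$ of positive characteristic, every finitely generated Poisson field of transcendence degree $n$ embeds in a finite separable extension of the Poisson--Weyl field $k(q_1,\dots,q_d,\eta_1,\dots,\eta_d)$, for some $d\leq n^2$.
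\end{cor}

\section{Comparison to the classical theory}\label{sec:comparison}

The classical local realizations have polar function groups and need at most $2n$ variables, but they are transcendental. We examine these three features in turn. The field $k$ is algebraically closed, and it has characteristic $p>0$ except in \S\ref{sub:char0}.

\subsection{Polar function groups}

Following Lie, we say that a realization $\phi$ in $2d$ canonical variables \emph{has a polar group} if there are $2d-n$ series $\psi_b$, with independent differentials at the origin, which commute with all the $\phi^i$. This is the local form of a dual pair \cite{We}. In characteristic zero a polar group always exists, by the Frobenius theorem.

\begin{thm}\label{thm:polar}
The following conditions are equivalent.
\begin{enumerate}
\item Each of the vector fields $X_1^p,\dots,X_n^p$ is Hamiltonian near $x$.
\item There is an algebraic realization at $x$ in $2n-\rk\pi(x)$ canonical variables which has a polar group.
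\item Some realization at $x$ in canonical variables has a polar group.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). After shrinking the chart, we have relations \eqref{eq:relations} with all $m_i=1$, so that $m=n$. Theorem \ref{thm:local} gives a realization in $n+c=2n-\rk\pi(x)$ variables. The functions $\psi_1,\dots,\psi_c$ from its proof are annihilated by the Hamiltonian fields $Y_f$. They remain independent on $\{w=0\}$, because they are annihilated by the transverse field $V_1$. This proves (2), which clearly implies (3).

Assume (3). Fix $i$, and let $X=X_{\phi^i}$ and $\theta=\sum\eta_j\,dq_j$. Then $L_X\theta=dh$ with $h=\theta(X)-\phi^i$, and so $L_{X^p}\theta=d(X^{p-1}h)$. By Cartan's formula, $X^p=X_G$ with $G=\theta(X^p)-X^{p-1}h$. Since $X^p$ annihilates the $\psi_b$, the form $dG$ is orthogonal to the $d\psi_b$. Their orthogonal complement is spanned by the $d\phi^j$, so $dG=\sum a_j\,d\phi^j$.

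Choose a local homomorphism $\sigma:k[[q,\eta]]\to k[[x_1,\dots,x_n]]$ with $\sigma(\phi^j)=x_j$. Then $d\sigma(G)=\sum\sigma(a_j)\,dx_j$, and
\[
\{\sigma(G),x_l\}=\sum_j\sigma(a_j)\pi^{jl}=\sigma(\{G,\phi^l\})=\sigma(X^p\phi^l)=X_i^p(x_l).
\]
Thus $X_i^p$ is Hamiltonian in the completion of the local ring $\mathcal O_x$. The map $g\mapsto X_g$ is a linear map between finite $\mathcal O_x^p$-modules. By faithful flatness of completion, $X_i^p$ is already Hamiltonian in $\mathcal O_x$.
\end{proof}

Condition (1) holds for every restricted Poisson variety in the sense of \cite{BK}. The number of variables in (2) is minimal, because the bracket has a kernel of dimension $n-\rk\pi(x)$ on the span of the $d\phi^i(0)$.

\begin{example}\label{ex:logcan}
Consider $\{x,y\}=xy$ on $\A^2$. Then $X_x^p=x^py\,\partial_y$. A Hamiltonian $g$ for this field would satisfy $\partial_xg=x^{p-1}$, which is impossible. So no realization in canonical variables has a polar group. On the other hand, $X_x^{p^2}=x^{p^2-p}X_x^p$, and there is a similar relation for $X_y$. We may thus take $m=4$, and Theorem \ref{thm:local} realizes this bracket at the origin by algebraic functions of eight canonical variables.
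\end{example}

\subsection{The dimension of a realization}

One may ask whether \eqref{eq:Bernoulli} could be replaced by some other series in $2n$ variables which makes sense modulo $p$. The answer is negative, even if an arbitrary symplectic form is allowed. Let $\g_0$ be the free nilpotent Lie algebra of class $2p$ on $p+1$ generators, and let $\epsilon=1/\dim\g_0$.

\begin{thm}\label{thm:lower}
Let $\g=\g_0^{\oplus l}$ with $l\geq1$, and let $n=\dim\g$. Every algebraic symplectic realization of $\g^*$ has dimension at least $(2+\epsilon)n$. The same holds for formal realizations at the origin, with respect to any symplectic form.
\end{thm}

\begin{proof}
Let $\f$ be the free Lie algebra on generators $a_0,\dots,a_p$, graded by degree and embedded in the free associative algebra. Then $\hat\f=\f\oplus\bigoplus_ik\,a_i^p$ is a graded Lie algebra, and $[\hat\f,\hat\f]\subset\f$ because $\ad(a_i^p)=(\ad a_i)^p$. We have $\g_0=\f/\f_{>2p}$, and we put $\hat\g_0=\hat\f/\f_{>2p}$ and $\hat\g=\hat\g_0^{\oplus l}$.

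Consider a realization $\mu$ of dimension $2d$ and a point $z$ over the origin. The action of $\g$ by Hamiltonian vector fields extends to an action of $\hat\g$, in which $a_i^p$ acts by the $p$-th power of the field of $a_i$. All these fields preserve the space of linear functions $\g$, so their values at $z$ lie in $\ker d_z\mu$, which has dimension $2d-n$. The subalgebra $\h\subset\hat\g$ of elements vanishing at $z$ therefore satisfies
\begin{equation}\label{eq:hlower}
\dim\h\geq n+l(p+1)-(2d-n).
\end{equation}
Since $\mu$ is a submersion and the form is non-degenerate, $\h\cap\g=0$. Hence $\h$ embeds in $\hat\g/\g$, and it is abelian, because $[\h,\h]\subset\h\cap\g$.

Let $\h_0$ be the projection of $\h$ to one of the summands $\hat\g_0$. Suppose that two elements of $\h_0$ have lowest terms $v,v'$ of the same degree $j\leq p$. As $2j\leq2p$, the equality $vv'=v'v$ holds in the free associative algebra. It reads $v\otimes v'=v'\otimes v$, so $v$ and $v'$ are proportional. It follows that the image of $\h_0$ in $\hat\g_0/(\hat\g_0)_{>p}$ has dimension at most $p$. The same is then true of its image in the further quotient $\hat\g_0/\g_0$. Summing over the $l$ summands, we get $\dim\h\leq lp$. Together with \eqref{eq:hlower}, this gives $2d\geq2n+l=(2+\epsilon)n$.
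\end{proof}

We do not know where the optimal bound lies between $(2+\epsilon)n$ and $2n^2$.

\subsection{Rational functions and characteristic zero}\label{sub:char0}

The bracket of Example \ref{ex:logcan} shows that Theorem \ref{thm:local} needs both the positive characteristic and the \'etale neighborhood. For rational functions, obstructions of this kind are well known; compare \cite[\S5]{GL}.

\begin{prop}\label{prop:char0}
The equation $\{\phi,\psi\}=\phi\psi$ has no solution by non-zero rational functions of canonical variables, in any characteristic. In characteristic zero it has no solution by non-zero algebraic functions.
\end{prop}

\begin{proof}
Denote the canonical variables by $s_1,\dots,s_{2d}$, and let $K_0=k(s_2/s_1,\dots,s_{2d}/s_1)$. In either case, $\phi$ and $\psi$ lie in a field $K((\tau))$, where $K$ is a finite separable extension of $K_0$ and $\tau^e=1/s_1$ with $e$ invertible in $k$. For rational functions we take $K=K_0$ and $e=1$, and in characteristic zero we use Puiseux's theorem. Each derivation $s_1\partial/\partial s_i$ extends to $K((\tau))$ as the sum of a derivation of $K$ and a constant multiple of $\tau\partial_\tau$. So it does not decrease the $\tau$-adic valuation $\nu$. Hence $\nu(\{\phi,\psi\})\geq\nu(\phi\psi)+2e$, which contradicts the equation.
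\end{proof}

\appendix

\section{Derivations and $p$-polynomials}

The following lemma supplies the relations \eqref{eq:relations}. It rests on the description of the characteristic polynomial of a derivation of a truncated polynomial ring, which is known from the work of Premet \cite{Pr}. We include a proof valid for all $p$.

\begin{lem}\label{lem:ppoly}
Let $\Spec R$ be a chart of dimension $n$ over a field $k$ of characteristic $p>0$, and let $C\subset R$ be the $k$-subalgebra generated by the $p$-th powers. Every $D\in\Der_k(R)$ satisfies an equation $D^{p^n}+\sum_{j<n}c_jD^{p^j}=0$ with $c_j\in C$.
\end{lem}

\begin{proof}
The $C$-module $R$ is free on the monomials $x^a$ with $0\leq a_i<p$, and $D$ is $C$-linear. By the Cayley--Hamilton theorem, it suffices to show that only the powers $T^{p^j}$ occur in the characteristic polynomial of $D$. Since $C$ is reduced, this can be checked after every base change to an algebraically closed field $K$. Then $R$ becomes $A=K[s_1,\dots,s_n]/(s_1^p,\dots,s_n^p)$, with maximal ideal $\m$.

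The condition to be checked is closed on the vector space $\Der_K(A)$. We may therefore assume that $D$ lies in the open set where $D_j=D^{p^{j-1}}$, for $j=1,\dots,n$, form an $A$-basis of $\Der_K(A)$, provided that this set is not empty. To see that it is not, identify $A$ with the span of the divided powers $\tau^{(i)}$, $i<p^n$, by setting $s_j=\tau^{(p^{j-1})}$, and take $D=d/d\tau$.

For such a $D$, write $D^{p^n}=\sum_jf_jD_j$. Taking commutators with the $D_i$ shows that every derivation annihilates $f_j$, so $f_j\in K$. Thus $D$ is a root of $T^{p^n}-\sum_jf_jT^{p^{j-1}}$. This is the characteristic polynomial of $D$ as soon as the powers $D^i$ with $i<p^n$ are linearly independent. These powers are the monomials $D_1^{a_1}\cdots D_n^{a_n}$ with $0\leq a_j<p$. After a linear change of coordinates, $D_j(s_i)\equiv\delta_{ij}$ modulo $\m$. Then
\[
D_1^{a_1}\cdots D_n^{a_n}(s^b)\equiv a!\,\delta_{ab}\pmod{\m}\qquad\text{whenever } |b|\geq|a|,
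\]
and the independence follows.
\end{proof}

\end{document}
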